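\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem*{pthmA}{Preliminary Version of Theorems A and B}
\newtheorem*{pthmC}{Preliminary Version of Theorem C}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defnonumber}{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\WH}{W\!H}
\newcommand{\WK}{W\!K}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

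\title{Equivariant Fixed Point Theory without the Gap Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split the coefficients of the equivariant Reidemeister trace into finer homotopy invariants, defined for proper cocompact actions of any Lie group, and show that they give the least number of fixed orbits in an equivariant homotopy class. There is no codimension hypothesis, and the only fixed sets excluded are surfaces with infinite fundamental group. No closed surface of this kind can be allowed, not even the torus.
\end{abstract}
\maketitle

\section*{Introduction}

Equivariant fixed point theory has two kinds of results. Some compute the invariants of a map, usually as traces. Others show that the invariants are sharp, so that any fixed points they do not require can be deformed away. In this paper we refine the standard invariants so that results of both kinds hold without the usual restrictions on the group and on the fixed sets.

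Let $G$ be a compact Lie group, $M$ a closed smooth $G$-manifold and $f\colon M\to M$ a $G$-map. Write
\[\Lambda^fM=\{\gamma\colon I\to M\mid \gamma(1)=f(\gamma(0))\}.\]
The {\bf equivariant Reidemeister trace} is a stable class $R_G(f)\in\{S^0,(\Lambda^fM)_+\}_G$, and its image in $\{S^0,S^0\}_G$ is the {\bf equivariant Lefschetz number} $L_G(f)$. For finite $G$, Ponto \cite[Theorems A and B]{Ponto} writes $R_G(f)$ as an integer combination of transfers of orbits and compares it with Hattori--Stallings traces.

Sharpness is known under the {\bf gap hypothesis}. This asks that, for each isotropy group $H$, the fixed set $M^H$ have dimension at least three and the points with larger isotropy have codimension at least two in it.

\begin{thmnonumber}\cite{KW,Wong,Weber2}
Assume the gap hypothesis. If $G$ is finite, $f$ is $G$-homotopic to a fixed point free map exactly when $R_G(f)=0$. If $G$ is finite, or is discrete and acts properly and cocompactly, the least number of fixed orbits in the $G$-homotopy class of $f$ is an equivariant Nielsen number.
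\end{thmnonumber}

The converse theorem of Fadell and Wong \cite{FW} for compact Lie groups assumes the gap hypothesis, as do the more recent forms in \cite{KY,Kucuk}. The hypothesis rules out reflections, isolated fixed points and fixed circles, and examples of Ferrario \cite{Fer99,Fer00} show that it cannot simply be deleted.

We sort the paths in $\Lambda^fM$ into \emph{classes}, allowing a path to move only while the isotropy group of its starting point stays the same. Each class $c$ has an isotropy type $(H_c)$ and an integer index $a_c(f)$. We say that one class \emph{absorbs} another if it lies in the closure of the other.

\begin{pthmA}
Each $a_c(f)$ is a $G$-homotopy invariant and is given by a cellular trace formula. For every compact Lie group,
\[R_G(f)=\sum_c a_c(f)\,\bigl(i_c\circ\tr_G(G/H_c)\bigr),\]
where $\tr_G(G/H_c)$ is the transfer and $i_c$ is the inclusion of an orbit of paths in $c$.
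\end{pthmA}

Different classes can give the same transfer, so the indices carry more information than $R_G(f)$. Our main result says that they carry enough.

\begin{pthmC}
Let a Lie group $G$ act smoothly, properly and cocompactly on $M$. Suppose that, for each isotropy group $H$ with discrete Weyl group, the two-dimensional components of $M^H$ have finite fundamental group. Then the least number of fixed orbits in the $G$-homotopy class of $f$ is the least number of classes needed to absorb all classes of nonzero index, subject to an explicit intermediate value condition on the one-dimensional fixed sets. In particular, $f$ is $G$-homotopic to a fixed point free map exactly when all $a_c(f)$ vanish.
\end{pthmC}

The remaining hypothesis cannot be relaxed to admit any further closed surface.

\begin{thmD}
For each closed connected surface $P$ with infinite fundamental group there are a finite group $G$, a closed $G$-manifold $M$ and a $G$-map $f$ with the following properties. The two-dimensional components of fixed sets of isotropy groups are copies of $P$, all $a_c(f)$ vanish, and every map $G$-homotopic to $f$ has a fixed point. For the torus and the Klein bottle we can take $G=S_3\times S_3$ and make the least number of fixed orbits arbitrarily large.
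\end{thmD}

For negative Euler characteristic this is a theorem of Jiang \cite{Jiang}, with $G$ trivial. The other two cases are purely equivariant, since the ordinary Wecken theorem holds for the torus and the Klein bottle.

The closest earlier work without the gap hypothesis is Ferrario's \cite{Fer99,Fer01,Fer03}. He studies the fixed point free problem for finite groups using taut approximations and their traces on isotropy strata. Our indices are a version of these, and for finite groups with fixed sets of dimension at least three we do not claim the fixed point free criterion as new. The new points are the exact minimum without a codimension hypothesis, the treatment of low-dimensional fixed sets, Theorem D for flat surfaces, and the extension to all proper actions. Counting by a minimal absorbing family comes from Wong \cite{Wong} and Weber \cite{Weber2}. Classes that may not cross a subspace appear in Zhao's surplus Nielsen number for pairs \cite{Zhao}. Our cancellation step is the obstruction theory of Fadell and Husseini \cite{FH}.

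After two preliminary sections we prove the trace formulas in Part 1. In Part 2 we compute the minimum and give the examples.

\begin{rmk}
Unless we say otherwise, $G$ is any Lie group, $M$ is a smooth manifold without boundary, the action is smooth and proper, and $M/G$ is compact. Maps and homotopies of $M$ are equivariant. Compactness of $G$ is needed only where $R_G(f)$ appears.
\end{rmk}

\section{Strata of proper $G$-manifolds}

In this section we collect the standard facts we need and construct one deformation of the identity.

Fix an invariant Riemannian metric. For $x\in M$ with isotropy group $K$, write $T=T_xM=\mathfrak g/\mathfrak k\oplus V$. By the slice theorem \cite{Palais} there is a $K$-equivariant chart identifying $T$ with a neighborhood of $x$, so that $G\times_KV\to M$ is an open embedding. We always use such a chart, and call $V$ the slice at $x$. For $v\in V$ we have $G_v=K_v$.

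Let $M_H=\{x\mid G_x=H\}$ and $\WH=N_G(H)/H$. A {\bf stratum} $X$ is the preimage in $M$ of a component of $(G\cdot M_H)/G$. We put $X_H=X\cap M_H$. The group $\WH$ acts freely and properly on $X_H$, and $X/G=X_H/\WH$ is a connected manifold. By the {\bf dimension} of $X$ we mean the dimension of $X_H$, which is open in $M^H$.

The stratum and its points are {\bf regular} if $\WH$ is discrete, or equivalently if $\mathfrak g^H\subset\mathfrak h$. In that case $(\mathfrak g/\mathfrak k)^H=0$ for every compact $K\supset H$. It follows that $\WK$ is discrete, that $(G/K)^H$ is discrete, and that $T^H=V^H$ at a point with isotropy $K$.

The following are immediate from the slice theorem.
\begin{itemize}
\item Each open ray from the origin in a slice lies in one stratum.
\item A point in the frontier $\overline X\setminus X$ lies in a stratum of smaller dimension, and is regular if $X$ is.
\item The set $G\cdot M^H$ is a closed union of strata. Near a point of $M_H$ it coincides with the stratum of that point.
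\end{itemize}

By Illman's theorem \cite{Illman}, $M$ has the structure of a finite $G$-CW complex. Each open $G$-cell lies in one stratum, so there are finitely many strata and every closed union of strata is a subcomplex. Hence a homotopy defined on a closed union of strata extends to $M$. The same holds for a homotopy defined on an orbit. Using an invariant cutoff function, we can make the extension stationary on any closed invariant set disjoint from the original domain.

\begin{defn}
A family of maps $F\colon M\times S\to M$ is {\bf taut} if each point $(x,s)$ has a neighborhood that is mapped into $G\cdot M^{G_x}$.
\end{defn}

This is a weak form of the tautness used in \cite{Wil,Fer99}. Equivariant maps can only enlarge isotropy groups, so composing a taut family on either side with any family gives a taut family. All fixed points of a taut family near $(x,s)$ lie in the stratum of $x$. Therefore \emph{the fixed points of a taut family that lie in $X\times S$ form a closed subset of $M\times S$}, for every stratum $X$.

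\begin{lem}\label{collar}
Fix a finite $G$-CW structure on $M$, and let $M(x)$ be the smallest subcomplex containing $x$. There is a homotopy $h$ with $h_0=\mathrm{id}$ and $h_t(x)\in M(x)$, such that each $(x,t)$ with $t>0$ has a neighborhood mapped into $M(x)$. In particular $h$ is taut on $M\times(0,1]$.
\end{lem}

\begin{proof}
Let $h$ be stationary on the $0$-skeleton. On a cell $\chi\colon G/H\times D^k\to M$ define inductively
\[h_t(\chi(u,v))=\begin{cases}\chi\bigl(u,v/(1-t/2)\bigr)&|v|\le 1-t/2,\\ h_{t-2(1-|v|)}\bigl(\chi(u,v/|v|)\bigr)&|v|\ge 1-t/2.\end{cases}\]
We check the neighborhood condition on each skeleton. If $x$ is in an open $k$-cell, the product of that cell with $I$ is a suitable neighborhood in the $k$-skeleton. If $x$ is in the $(k-1)$-skeleton, let $O$ be a suitable open neighborhood of $(x,t)$ there, with positive time coordinate. Add to $O$ the points $(\chi(u,v),s)$ with $|v|>1-s/2$ and $(\chi(u,v/|v|),s-2(1-|v|))\in O$. The result is open in the product of the $k$-skeleton with $I$, and is mapped into $M(x)$. Finally $M(x)\subset G\cdot M^{G_x}$, since the latter is a subcomplex.
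\end{proof}

\section{Classes and their indices}

Let $\cL(f)\subset\Lambda^fM$ consist of the paths $\gamma$ that lie in $M^{G_{\gamma(0)}}$.

\begin{defn}
Two elements of $\cL(f)$ are in the same {\bf class} if one can be joined to a translate of the other by a path in $\cL(f)$ along which the isotropy group of the starting point is constant. The class of a fixed point is the class of its constant path.
\end{defn}

Each class $c$ lies over a stratum $X$, say of type $(H)=(H_c)$. Consider the pairs $(x,[\gamma])$, where $x\in X_H$ and $[\gamma]$ is a homotopy class of paths in $M^H$ from $x$ to $f(x)$. Modulo $\WH$ they form a covering space
\[\widehat Q_X\to X/G,\]
whose components are the classes over $X$. So the set $\Fix_c(f)$ of fixed points in the class $c$ is open and closed in $\Fix(f)\cap X$.

Suppose $\gamma\in\cL(f)$ starts at $x$, and $V$ is the slice at $x$. For $v\in V$ let $\gamma_v\in\cL(f)$ be the segment from $v$ to $0$, followed by $\gamma$, followed by the image under $f$ of the segment from $0$ to $v$.

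\begin{lem}\label{local}
The path $\gamma$ lies in the closure of a class $c$ if and only if $\gamma_v\in c$ for some $v\in V$. If the closure of $c$ meets a class $b$, it contains $b$.
\end{lem}

\begin{proof}
The paths $\gamma_{tv}$ for $t>0$ lie in one class, and when suitably parametrized they converge to $\gamma$ as $t\to0$. Conversely, let $\beta\in\cL(f)$ be close to $\gamma$. After translating by an element near the identity, $\beta$ starts at a small $v\in V$. Then $\beta$ and $\gamma_v$ are uniformly close paths in $M^{G_v}$ with the same endpoints. Short geodesics between points of $M^{G_v}$ stay in $M^{G_v}$, so the two paths are homotopic there. This proves the first statement. It also shows that membership in $\overline c$ depends only on the homotopy class of $\gamma$ in $M^{G_x}$.

The set $b\cap\overline c$ is invariant and closed in $b$, so it is enough to show that it is open in $b$. Let $\gamma\in b\cap\overline c$, with $\gamma_v\in c$. Up to translation and homotopy, a nearby element of $b$ is $\gamma_u$ for some $u\in V^{G_x}$. The paths $\gamma_{u+tv}$ for $t>0$ lie in $c$ and converge to $\gamma_u$.
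\end{proof}

\begin{defn}
A class $b$ {\bf absorbs} $c$ if $b\subset\overline c$. A fixed point absorbs $c$ if its class does.
\end{defn}

Every class absorbs itself. A homotopy $F$ from $f$ to $f'$ gives a continuous map $\cL(f)\to\cL(f')$, which appends $F(\gamma(0),-)$ to $\gamma$. This induces a bijection of classes that preserves absorption and depends only on the homotopy class of $F$ relative to its ends. We use it without comment to identify the classes of homotopic maps.

Maps $X\to M$ are the same as sections of the bundle
\begin{equation}\label{bundle}X_H\times_{\WH}M^H\to X/G.\end{equation}
The fixed orbits are the points where the section meets the \emph{diagonal} section, which corresponds to the inclusion. Suppose $X$ is regular. Then the two sections have complementary dimensions, and a compact open set of fixed orbits has an integer intersection number. Locally this is the fixed point index of $f^H=f|_{M^H}$ \cite{Dold}. It is additive, and invariant under homotopies along which the set of fixed orbits in question stays compact. When $\Fix_c(f)/G$ is compact we write $\ind(f,c)$ for its index.

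\begin{defn}
If $c$ lies over a regular stratum, its {\bf index} is $a_c(f)=\ind(fh_1,c)$, where classes are identified along $fh_t$. Otherwise $a_c(f)=0$. The class is {\bf essential} if $a_c(f)\ne0$.
\end{defn}

Since $fh_1$ is taut, its fixed orbits in each stratum form a compact set. So $a_c(f)$ is defined, and only finitely many classes are essential.

\begin{prop}\label{invariance}
The integers $a_c(f)$ are homotopy invariants and do not depend on the choice of $h$.
\end{prop}

\begin{proof}
If $F$ is a homotopy, the family $F_sh_1$ is taut and so preserves indices. The square $F_sh_t$ shows that the identifications of classes agree. If $h'$ is a second choice, apply the same argument to the taut families $fh_1h'_t$ and $fh_sh'_1$ and the square $fh_sh'_t$.
\end{proof}

\begin{lem}\label{raw}
Let $c$ be a class over a regular stratum $X$. If no fixed point of $f$ outside $X$ absorbs $c$, then $\Fix_c(f)/G$ is compact and $a_c(f)=\ind(f,c)$. In particular, every essential class is absorbed by a regular fixed point.
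\end{lem}

\begin{proof}
Let $Z=\{(x,t)\mid x\in\Fix_c(fh_t)\}$, a closed subset of $X\times I$. It is enough to show that $Z$ is closed in $M\times I$. Suppose $(x_i,t_i)\in Z$ converges to $(x,t)$ with $x\notin X$. Tautness forces $t=0$, so $f(x)=x$. The paths $s\mapsto fh_{(1-s)t_i}(x_i)$ lie in $c$ and converge to the constant path at $x$. Thus $x$ absorbs $c$, a contradiction.

If no fixed point at all absorbs $c$, then $\Fix_c(f)$ is empty and $a_c(f)=0$. A point that absorbs $c$ lies in $\overline X$, so it is regular.
\end{proof}

\part{Traces}

Suppose first that $G$ is compact. A path $\gamma\in c$ whose starting point has isotropy $H_c$ defines a map $i_c\colon G/H_c\to\Lambda^fM$ by $gH_c\mapsto g\gamma$. Let $\tr_G(G/H)\in\{S^0,G/H_+\}_G$ be the transfer, and let $\chi_G(G/H)$ be its image in $\{S^0,S^0\}_G$. The composite $i_c\circ\tr_G(G/H_c)$ depends only on $c$.

\begin{thmA}
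If $G$ is a compact Lie group, then
\[R_G(f)=\sum_ca_c(f)\bigl(i_c\circ\tr_G(G/H_c)\bigr)\quad\text{and}\quad L_G(f)=\sum_ca_c(f)\chi_G(G/H_c).\]
For each closed subgroup $K$ with finite Weyl group, the ordinary Reidemeister trace of $f^K$ is
\[R(f^K)=\sum_ca_c(f)\sum_{u\in(G/H_c)^K}[i_c(u)]\in\Z\pi_0(\Lambda^{f}M^K).\]
\end{thmA}

For Theorem B the group is arbitrary. Choose a finite $G$-CW structure and, by cellular approximation, assume that $f$ is cellular. Let $e$ be an open $G$-cell in a regular stratum. Choose $x\in e$, put $H=G_x$, and let $P$ be the component of $M^H$ containing $x$. Since the sets $(G/K)^H$ are discrete, $P$ inherits a CW structure.

Choose a lift $\tilde x$ of $x$ to the universal cover of $P$, and let $\tilde e$ be the cell containing it. A homotopy class $\gamma$ of paths in $P$ from $x$ to $f(x)$ determines a lift $\tilde f_\gamma$ of $f|_P$, which takes $\tilde x$ to the end of the lift of $\gamma$ starting at $\tilde x$. Let $n(e,\gamma)$ be the coefficient of $\tilde e$ in the cellular chain $\tilde f_\gamma(\tilde e)$. If $e$ is modeled on $G/H\times D^k$ we write $|e|=k$.

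\begin{thmB}
For each class $c$ over a regular stratum $X$,
\[a_c(f)=\sum_{e\subset X}(-1)^{|e|}\sum_{\gamma\in c}n(e,\gamma).\]
\end{thmB}

For the trivial group this is the formula of Reidemeister and Wecken. The $n(e,\gamma)$ are among the diagonal entries used to form the Hattori--Stallings traces of \cite{Ponto,Weber}; see also \cite{LL}. Those traces combine entries whenever the paths can be joined in $M^H$. Here entries are combined only if the starting point can be kept in $M_H$.

We prove Theorem B in \S\ref{cellular} and deduce Theorem A in \S\ref{compact}.

\section{Cellular traces}\label{cellular}

\begin{proof}[Proof of Theorem B]
Let $g=fh_1$, with $h$ built from the given cell structure. Since $h$ preserves subcomplexes, corresponding lifts of $f$ and $g$ induce the same cellular chain maps. The map $g$ sends a neighborhood of each skeleton into that skeleton. So the fixed points in each open cell form an open and closed subset of $\Fix(g)$, and $a_c(f)$ is a sum of contributions from the cells of $X$.

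Let $e'$ be the cell of $P$ containing $x$, and let $k=|e|$. It maps homeomorphically to $e/G$. A fixed point in $e'$ lifts to a point of $\tilde e$ fixed by exactly one $\tilde g_\gamma$, and its class is the class of $\gamma$. A neighborhood in $P$ of these fixed points is mapped into $e'$. By commutativity of the index \cite{Dold}, their index can be computed inside $\tilde e$.

For $k=0$ this index is $n(e,\gamma)$. For $k>0$, collapse the complement of $\tilde e$ in the $k$-skeleton. Then $\tilde g_\gamma$ induces a self-map of $S^k$ of degree $n(e,\gamma)$ that is constant near the basepoint. Its Lefschetz number is $1+(-1)^kn(e,\gamma)$ and the basepoint has index $1$. So the fixed points in $\tilde e$ have index $(-1)^kn(e,\gamma)$.
\end{proof}

\section{Reidemeister traces for compact Lie groups}\label{compact}

We use the Pontryagin--Thom description of $R_G(f)$. Embed $M$ in an orthogonal representation $E$, and let $\pi$ be the retraction of an $\epsilon$-tubular neighborhood. Suppose $v$ is in this neighborhood and $|v-f\pi(v)|<\epsilon$. Send $v$ to the pair consisting of the point $v-f\pi(v)$ of the open $\epsilon$-ball and the path $t\mapsto\pi((1-t)v+tf\pi(v))$. Send all other points to the basepoint. This gives a map $S^E\to S^E\wedge(\Lambda^fM)_+$ representing $R_G(f)$.

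Restricting representatives to $K$-fixed points defines a homomorphism
\[\Phi^K\colon\{S^0,Y_+\}_G\to\{S^0,Y^K_+\}=\Z\pi_0(Y^K),\]
and by construction $\Phi^KR_G(f)=R(f^K)$. The coefficient of a component in $R(f^K)$ is the index of the corresponding fixed point class.

By the tom Dieck splitting \cite[Chapter V]{LMS}, the group $\{S^0,Y_+\}_G$ is free abelian. A basis is given by the classes $i\circ\tr_G(G/H)$, with one map $i\colon G/H\to Y$ for each conjugacy class $(H)$ with $\WH$ finite and each element of $\pi_0(Y^H)/\WH$. If $\WK$ is finite then $(G/H)^K$ is finite, and
\begin{equation}\label{marks}\Phi^K\bigl(i\circ\tr_G(G/H)\bigr)=\sum_{u\in(G/H)^K}[i(u)].\end{equation}
This system is triangular with respect to subconjugacy, so the maps $\Phi^K$ with $\WK$ finite are jointly injective. In particular $R_G(f)$ is characterized by the equations $\Phi^KR_G(f)=R(f^K)$. For finite groups the categorical trace of \cite{Ponto} also satisfies these equations \cite{MP}, so the two definitions agree.

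\begin{proof}[Proof of Theorem A]
We may assume that $f$ is cellular. Let $\WK$ be finite. The cells of $M^K$ are indexed by pairs $(e,u)$, where $e$ is a $G$-cell of some type $(H)$ and $u\in(G/H)^K$. Such a cell $e$ is regular. Theorem B for the trivial group expresses $R(f^K)$ in terms of the diagonal entries of the lifts of $f^K$ at these cells.

Choose the point $x\in e$ in the cell $(e,u)$, so that $H=G_x\supset K$. The map $f$ takes this cell into $M^H$. So the diagonal entry belonging to a path $\beta$ in $M^K$ is the sum of the $n(e,\gamma)$ over the homotopy classes $\gamma$ in $M^H$ that become homotopic to $\beta$ in $M^K$. Summing over $e$, $u$ and $\gamma$, and applying Theorem B, gives the formula for $R(f^K)$.

By \eqref{marks}, the two sides of the formula for $R_G(f)$ now have the same image under each $\Phi^K$, and so they are equal. Collapsing $\Lambda^fM$ to a point gives the formula for $L_G(f)$.
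\end{proof}

\part{Minimal fixed sets}

To state Theorem C we need to describe the classes over regular strata of dimension at most one.

A regular stratum of dimension zero is a single orbit. It carries a class exactly when $f$ fixes its points. The class is then unique and has index $1$, and every map homotopic to $f$ fixes these points.

Now let $X$ be a regular stratum of dimension one that carries classes. Let $P$ be a component of $M^H$ meeting $X_H$, so that $f(P)\subset P$. Identify the universal cover of $P$ isometrically with $\R$. Its deck group is a discrete group of translations $L\subset\R$. Choose a lift $\tilde f$ and put $\delta(s)=\tilde f(s)-s$. Fix a component $J$ of the preimage of $X_H$ in $\R$. For $k\in L$, the segments from $s\in J$ to $\tilde f(s)-k$ project to paths in a single class $[k]$, and every class over $X$ has this form. The fixed points in $[k]$ come from the solutions of $\delta(s)=k$. There are two cases.

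\begin{itemize}
\item If $X/G$ is an interval, then $J=(p,q)$ is bounded and its endpoints lie over strata of dimension zero. The classes $[k]$ are distinct. A sequence $k_1,\dots,k_m$ in $L$, possibly empty, is a {\bf chain} if no element of $L$ lies strictly between consecutive terms of
\[\delta(p),\,k_1,\,\dots,\,k_m,\,\delta(q).\]
\item If $X/G$ is a circle of length $\ell$, then $J=\R$. By equivariance $\delta(s+\ell)=\delta(s)+D$ for some $D\in L$, and the classes correspond to $L/D\Z$. A nonempty sequence is a {\bf chain} if no element of $L$ lies strictly between consecutive terms of
\[k_1,\,\dots,\,k_m,\,k_1+D.\]
The empty sequence is a chain exactly when $D=0$.
\end{itemize}

\begin{defnonumber}
A finite family $S$ of classes over regular strata, with repetitions allowed, is {\bf admissible} if
\begin{enumerate}
\item each class over a regular stratum of dimension zero occurs exactly once,
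\item for each regular stratum of dimension one that carries classes, the members of $S$ over it can be listed as $[k_1],\dots,[k_m]$ for some chain, and
\item each essential class over a stratum of dimension at least two is absorbed by a member of $S$.
\end{enumerate}
Let $\cN_G(f)$ be the least size of an admissible family.
\end{defnonumber}

Admissible families exist, since monotone chains exist and finitely many classes are essential. If there are no regular strata of dimension one, $\cN_G(f)$ is just the least number of classes that absorb all the essential classes.

A stratum $X$ is {\bf exceptional} if it is regular, has dimension two, and the components of $M^H$ meeting $X_H$ have infinite fundamental group.

\begin{thmC}
If a map homotopic to $f$ has finitely many fixed orbits, then the classes of its regular fixed orbits form an admissible family.

Suppose that $M$ has no exceptional strata. Then every admissible family is the family of classes of all the fixed orbits of some map homotopic to $f$. Consequently:
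\begin{enumerate}
\item The least number of fixed orbits in the homotopy class of $f$ is $\cN_G(f)$.
\item If $G$ is finite, the least number of fixed points is the minimum of $\sum_{c\in S}|G/H_c|$ over admissible families $S$.
\item The map $f$ is homotopic to a fixed point free map if and only if all $a_c(f)$ are zero.
\end{enumerate}
\end{thmC}

We treat dimensions zero and one in \S\ref{low}, prove Theorem C in \S\ref{high}, and prove Theorem D in \S\ref{examples}.

\section{Strata of dimension at most one}\label{low}

\begin{lem}\label{chains}
Let $X$ be a regular stratum of dimension one that carries classes. If a map homotopic to $f$ has finitely many fixed orbits in $X$, their classes can be listed as a chain. Conversely, every chain is realized by a homotopy of $f|_{\overline X}$ that is stationary on the frontier of $X$.
\end{lem}

\begin{proof}
Lift a homotopy of $f$ to $\R$. In the circle case $D$ does not change, since $L$ is discrete. In the interval case let $K$ be the isotropy group of the point under $p$. Then $P\cap M^K$ is a union of components of $M^K$ and is a proper subset of the connected $1$-manifold $P$, so it is discrete. Hence $\delta(p)$ does not change, and the same holds for $\delta(q)$. Now list the fixed points in order along $(p,q)$, or along one period. By the intermediate value theorem the values of $\delta$ at these points form a chain.

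Given a chain, choose a piecewise linear function $\delta'$ with the same endpoint values, or the same $D$, that takes the values $k_1,\dots,k_m$ in order. Make it linear between unequal consecutive terms, and give it a small bump between equal ones. For the empty chain on a circle, take a constant outside $L$. Then $\delta'$ meets $L$ in $J$ only at the prescribed points. The linear homotopy from $\delta$ to $\delta'$ gives the required homotopy.
\end{proof}

\begin{lem}\label{empty}
The empty family is admissible if and only if all $a_c(f)$ are zero.
\end{lem}

\begin{proof}
Either condition implies that there are no classes over regular strata of dimension zero, so assume this. Then no fixed point lies in the frontier of a regular stratum $X$ of dimension one, and Lemma \ref{raw} applies to the classes over $X$. If the empty sequence is a chain, Lemma \ref{chains} removes the fixed points in $X$ and these classes are inessential. If it is not, deform $\delta$ to a linear function. Some class then contains exactly one fixed orbit, of index $\pm1$. In higher dimensions the statement is condition (3).
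\end{proof}

\section{Strata of higher dimension}\label{high}

The idea is to choose the final fixed orbits first and never move them. Near such an orbit we can create any index in any class it absorbs, and we use this to cancel all the other fixed points.

Near a fixed point $x$ with isotropy $K$ and slice $V$, we write $f(v)=v-\varphi(v)$. Here $\varphi$ is a $K$-map from a small ball in $V$ to $T=T_xM$, and its zeros give the fixed orbits. We change $f$ by changing $\varphi$, using linear homotopies.

\begin{lem}\label{isolate}
Let $Y$ be a closed union of strata, and let $B$ be a finite union of fixed orbits containing $\Fix(f)\cap Y$. Then $f$ is homotopic, relative to $Y\cup B$, to a map for which $B$ is open in the fixed set.
\end{lem}

\begin{proof}
Work in a small ball in the slice at $x\in B$ that meets $B$ only at the origin. The set $V'=\{0\}\cup(V\cap Y)$ is a closed cone, and $\varphi$ has no zeros on $V'\setminus 0$ in this ball.

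Give the sphere $S(V)$ a $K$-CW structure. Then $S(V)\cap V'$ is a subcomplex. A cell $K/H\times D^k$ satisfies $k\le\dim S(V)^H\le\dim S(T)^H$, so every map $\partial D^k\to S(T)^H$ extends over $D^k$. Hence $\varphi/|\varphi|$ extends from $V'$ over one sphere around the origin. By the homotopy extension property in the radial direction, it extends to a $K$-map $u$ from the punctured ball to $S(T)$. Put
\[\varphi'(v)=\bigl(|\varphi(v)|+\operatorname{dist}(v,V')\bigr)u(v),\qquad\varphi'(0)=0.\]
This is continuous, agrees with $\varphi$ on $V'$, and vanishes only at $0$. Use an invariant cutoff function to interpolate between $\varphi'$ near $0$ and $\varphi$ near the boundary of the ball.
\end{proof}

\begin{lem}\label{insert}
Let $c$ be a class over a regular stratum $X$ of dimension $n\ge2$. Suppose $c$ is absorbed by a fixed point $x$ whose orbit is open in $\Fix(f)\cap\overline X$. For each $m\in\Z$ there is a homotopy of $f|_{\overline X}$, stationary on the frontier of $X$ and on the fixed points of $f$, that adds exactly one fixed orbit. This orbit lies in $c$ and has index $m$.
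\end{lem}

\begin{proof}
Apply Lemma \ref{local} to the constant path $\gamma$ at $x$. There are arbitrarily small $v\ne0$ in the slice with $\gamma_v\in c$. (If $x\in X$, take any small nonzero $v\in V^K$.) Put $H=G_v$. By regularity $T^H=V^H$, a vector space of dimension $n$. Any path in this vector space from a point $w$ near $v$ to $f(w)$ lies in $c$.

The finite group $N_K(H)/H$ acts freely on $V^H\cap M_H$. In the sphere of radius $|v|$ in $V^H$, choose a closed $(n-1)$-disc $\Delta\subset M_H$ around $v$ that is disjoint from its other translates under this group. Let
\[C=\{tw\mid w\in\Delta,\ 0<t\le1\}.\]
Then $G/H\times C$ embeds in $X$. If $v$ is small, $\varphi$ has no zeros on $C$.

We define a map $u$ from $C$ to the unit ball of $V^H$. Where $w\in\partial\Delta$ or $t=1$, let $u=\varphi/|\varphi|$. Extend over the disc $t=1/2$, with values in the unit sphere, so that $u$ has degree $m$ on the boundary of the $n$-ball $t\ge1/2$. This is possible because $n\ge2$. Extend over that ball by coning. Extend over $t\le1/2$, with values in the unit sphere, by the homotopy extension property.

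Replace $\varphi$ on $C$ by $|\varphi|u$, and extend equivariantly. The new map and the linear homotopy are continuous at $x$, since their norms are bounded by $|\varphi|$. The only new zero is the cone point, and it has index $m$. The homotopy takes place in $V^H$, so the new fixed point lies in $c$.
\end{proof}

\begin{lem}\label{cancel}
Let $X$ be a stratum and $B$ a finite union of orbits. Suppose that $Z=(\Fix(f)\cap X)\setminus B$ is compact modulo $G$. If $X$ is regular, suppose also that it has dimension at least two, that it is not exceptional, and that $Z\cap\Fix_c(f)$ has index zero for every $c$. Then all fixed points in $X\setminus B$ can be removed by a homotopy of $f|_X$ supported in a subset of $X\setminus B$ that is compact modulo $G$.
\end{lem}

\begin{proof}
Put $Q=(X\setminus B)/G$ and let $n$ be the dimension of $X$. If $X$ is not regular, then $\dim Q<n$, while the diagonal section of \eqref{bundle} has codimension $n$. By transversality, a small perturbation near $Z/G$ removes all intersections.

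Now let $X$ be regular. We may assume $Z$ is nonempty, so that $f$ preserves the components $P$ of $M^H$ that meet $X_H$. Since $n\ge2$, removing $B$ does not disconnect any component of $\widehat Q_X$. After a perturbation, $Z/G$ is a finite set of transverse intersections. Triangulate $Q$ so that they lie in the interiors of distinct small $n$-simplices.

Consider the pairs $(x,\beta)$, where $x\in X_H\setminus B$ and $\beta$ is a path in $M^H$ with $\beta(0)=f(x)$ and $\beta(1)\ne x$. Modulo $\WH$ they form a Serre fibration over $Q$, because the configuration space of two points in $P$ is a fiber bundle over $P$. A section of this fibration is a homotopy from $f|_{X\setminus B}$ to a fixed point free map. Constant paths give a section away from $Z/G$.

The fiber $F_x$ is the homotopy fiber of $P\setminus x\to P$ over $f(x)$, and it is $(n-2)$-connected. Let $\widetilde P$ be the universal cover based at $f(x)$, and let $A\subset\widetilde P$ be the complement of the preimage of $x$. We claim that the Hurewicz map
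\[\pi_{n-1}(F_x)=\pi_n(\widetilde P,A)\to H_n(\widetilde P,A)\]
is an isomorphism. For $n\ge3$, $A$ is simply connected and this is the relative Hurewicz theorem. For $n=2$, $P$ is $S^2$, $\R P^2$ or $\R^2$, and $A$ is an open disc or annulus. The claim then follows by comparing the exact homotopy and homology sequences of the pair. In particular $\pi_1(F_x)$ is abelian.

By excision, $H_n(\widetilde P,A)$ is a sum of copies of $H_n(T_xP,T_xP\setminus0)$, one for each homotopy class of paths from $x$ to $f(x)$. So the local system $\mathcal A=\pi_{n-1}(F_x)$ on $Q$ is the free abelian group on the fibers of $\widehat Q_X$, twisted by the orientation system of $Q$. There is a single obstruction to extending the section with compact support \cite[Part III]{Steenrod}. By Poincar\'e duality it lies in
\[H^n_c(Q;\mathcal A)\cong H_0(\widehat Q_X;\Z)=\bigoplus_c\Z.\]
On the simplex containing a fixed orbit, the obstruction cochain is the local degree of $\mathrm{id}-f^H$ times the constant path, up to a universal sign. It is zero on all other simplices. So the $c$-coordinate of the obstruction is, up to sign, the index of $Z\cap\Fix_c(f)$, which is zero. Hence there is a section over $Q$ that consists of constant paths outside a compact set.
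\end{proof}

Combining these lemmas gives a relative result that holds for every $M$.

\begin{prop}\label{relative}
Let $Y$ be a closed union of strata that contains the exceptional strata and the regular strata of dimension at most one. Let $B$ be a finite union of fixed orbits containing $\Fix(f)\cap Y$. Suppose each essential class over a stratum outside $Y$ is absorbed by a point of $B$. Then $f$ is homotopic, relative to $Y\cup B$, to a map whose fixed set is $B$.
\end{prop}

\begin{proof}
Choose a stratum $X$ of least dimension outside $Y$. Its frontier lies in $Y$, so $Y\cup X$ is closed. Homotopies relative to $B$ preserve the absorption hypothesis. By induction on the number of strata outside $Y$, it is enough to remove the fixed points in $X\setminus B$ by a homotopy relative to $Y\cup B$. It suffices to construct homotopies on $Y\cup X$, since they extend to $M$ relative to $B$.

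By Lemma \ref{isolate} we may assume that $B$ is open in $\Fix(f)$. Then $Z=(\Fix(f)\cap X)\setminus B$ is closed in $M$, so $Z/G$ is compact. If $X$ is not regular, apply Lemma \ref{cancel}.

If $X$ is regular, let $m_c$ be the index of $Z\cap\Fix_c(f)$. Only finitely many $m_c$ are nonzero. Suppose no point of $B$ absorbs $c$. Then $c$ is inessential and $\Fix_c(f)\subset Z$. Moreover no fixed point outside $X$ absorbs $c$, because such a point would lie in $Y$ and hence in $B$. Lemma \ref{raw} gives $m_c=a_c(f)=0$.

So each class with $m_c\ne0$ is absorbed by a point of $B$. For each such class in turn, use Lemma \ref{insert} to add a fixed orbit of index $-m_c$. The set $B$ remains open in the fixed set in $Y\cup X$, and now Lemma \ref{cancel} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose a map homotopic to $f$ has finitely many fixed orbits. The classes of the regular ones satisfy the first condition for admissibility by the description of strata of dimension zero. They satisfy the second by Lemma \ref{chains}, and the third by Proposition \ref{invariance} and Lemma \ref{raw}.

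Now suppose there are no exceptional strata, and let $S$ be admissible. Let $Y$ be the union of the regular strata of dimension at most one, which is closed. By Lemma \ref{chains} we can deform $f$ so that its fixed orbits in $Y$ realize the members of $S$ over $Y$.

For each remaining member $c$ of $S$, choose a path $\gamma_c\in c$. Since their strata have dimension at least two, we can choose the starting points $x_c$ in distinct orbits. By a homotopy supported near the orbit of $x_c$, move $f(x_c)$ backwards along $\gamma_c$. Then $x_c$ becomes a fixed point in the class $c$. Let $B$ consist of these orbits together with the fixed points in $Y$, and apply Proposition \ref{relative}. This realizes $S$.

Statements (1) and (2) follow, and (3) follows from (1) and Lemma \ref{empty}.
\end{proof}

When there are exceptional strata we have no formula for the minimum, and $\cN_G(f)$ is only a lower bound. However, Proposition \ref{relative} with $B=\emptyset$ confines the remaining difficulty to a complex of dimension two.

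\begin{cor}
For any $M$, let $Y$ be the union of the exceptional strata and the regular strata of dimension at most one. Then $f$ is homotopic to a fixed point free map if and only if all $a_c(f)$ vanish and $f|_Y\colon Y\to M$ is homotopic to a map with no fixed points.\qed
\end{cor}

We also obtain the converse theorem for $R_G(f)$ with a weaker dimension hypothesis.

\begin{cor}
Let $G$ be compact, and suppose $M$ has no exceptional strata. Suppose that, whenever $\WH$ is finite, the complement of $M_H$ has codimension at least two in each component of $M^H$ that meets $M_H$. Then $f$ is homotopic to a fixed point free map if and only if $R_G(f)=0$.
\end{cor}

\begin{proof}
A path in $M^H$ with ends in $M_H$ can be pushed into $M_H$. So distinct classes of type $(H)$ give distinct elements of $\pi_0(\Lambda^fM^H)/\WH$. The transfers in Theorem A are then distinct basis elements, and $R_G(f)=0$ exactly when all $a_c(f)$ vanish.
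\end{proof}

\section{Examples}\label{examples}

We start with a way to turn hypersurfaces in a manifold into strata of codimension one. Let $S_3$ act on the unit sphere
\[S^5\subset\mathbb C\oplus\R\oplus\R^3=\{(z,t,s)\}\]
by the dihedral action on $z$, trivially on $t$, and by the sign character on $s$. The function $\operatorname{Re}z^3$ on $S^5$ is invariant. Its critical points have $z=0$ or critical value $\pm1$.

Let $P$ be a closed connected manifold. Let $u_1,\dots,u_r\colon P\to(-1,1)$ be smooth functions such that, at each point, those that vanish have independent differentials. Put $\Sigma_i=u_i^{-1}(0)$ and $G=(S_3)^r$. Then
\[M=\{(p,y_1,\dots,y_r)\in P\times(S^5)^r\mid\operatorname{Re}z_i^3=u_i(p)\text{ for all }i\}\]
is a closed smooth $G$-manifold. Its isotropy groups are products of subgroups of $S_3$. The fixed set of such a product has dimension $\dim P+\sum\epsilon_i$, where $\epsilon_i$ is $4$, $2$, $0$ or $-1$ when the $i$th factor is $1$, $C_3$, $C_2$ or $S_3$ respectively.

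Let $H=(C_2)^r$ be generated by the complex conjugations. It has trivial Weyl group. On $M^H$ we have $s_i=0$, $z_i=u_i(p)^{1/3}\in\R$ and $t_i\ne0$. So $M^H$ consists of $2^r$ components, each homeomorphic to $P$. We identify $P$ with the component on which all $t_i>0$. The $i$th factor of the isotropy group of $p\in P$ is $S_3$ if $p\in\Sigma_i$, and $C_2$ otherwise. The set $G\cdot P$ is open and closed in $G\cdot M^H$, so it is a closed union of strata.

There is an equivariant retraction $\rho\colon M\to G\cdot P$. It replaces $y_i$ by $(z_i',\sqrt{1-|z_i'|^2},0)$, where $z_i'$ is the cube root of $u_i(p)$ nearest to $z_i$. This is continuous: when $u_i(p)\ne0$, the point $z_i$ lies in one of three open sectors, each containing one cube root on its axis, and $z_i'\to0$ as $u_i(p)\to0$.

A map $\phi\colon P\to P$ with $\phi(\Sigma_i)\subset\Sigma_i$ for all $i$ extends equivariantly to $G\cdot P$. We put $f=\phi\rho$. Since $fh_1$ takes values in $G\cdot P$, all classes over strata outside $G\cdot P$ are inessential.

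\begin{eg}
Take $r=1$ and $P=T^4$. Let $\Sigma_1$ bound $k\geq1$ disjoint balls, and let $\phi$ be the identity. All fixed sets have dimension at least three. By Theorem B, the class of constant paths over a stratum in $G\cdot P$ has index equal to the compactly supported Euler characteristic of the quotient of the stratum, and all other classes are inessential. So each ball has index $1$, the exterior has index $-k$, and each sphere has index $0$.

Since $P$ is connected, the balls and the exterior give the same transfer in Theorem A, and $R_G(f)=0$. No class absorbs the classes of two different balls, while the classes of the $k$ spheres absorb all essential classes. By Theorem C the least number of fixed orbits is exactly $k$. This is a quantitative form of the phenomenon in \cite{Fer00}.
\end{eg}

For Theorem D we force a commutator onto the boundary of a stratum. The use of a nonabelian obstruction of this kind goes back to Jiang \cite{Jiang}.

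\begin{proof}[Proof of Theorem D]
If $\chi(P)<0$, Jiang \cite{Jiang} constructs a self-map of $P$ with Nielsen number zero that is not homotopic to a fixed point free map. So let $P=\R^2/\Gamma$ be the torus or the Klein bottle, where $\Gamma$ is generated by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(\pm x,y+1)$. We use the construction above with $r=2$. The dimension count shows that the only two-dimensional fixed sets of isotropy groups are $M^H$ and its translates.

\emph{The curves.} Begin with $u_1=\frac12\cos4\pi x$ and $u_2=\frac12\cos4\pi y$. Their zero sets lift to the grid of lines $x\in\frac18+\frac14\Z$ and $y\in\frac18+\frac14\Z$. Both functions are preserved by the fixed point free map $\tau(x,y)=(x,y+\frac12)$ of $P$.

Let $\alpha$ and $\beta$ be edge loops in the grid, with a common base vertex, that go once around the squares centered at $(0,0)$ and $(1,0)$ respectively. Their commutator $w$ is nontrivial in the free group $\pi_1(\R^2\setminus\{(0,0),(1,0)\})$, and it has winding number zero around every point off the grid. Write $w=w_1\cdots w_{2m}$ with $m\ge3$, where $w_j$ lies in a vertical line for odd $j$ and in a horizontal line for even $j$. Constant paths are allowed.

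Choose $k$ disjoint round discs within distance $1/16$ of the origin, and identify them with their images in $P$. In each such disc $\Delta$, take a small concentric regular $2m$-gon. Draw circles $O_1,\dots,O_{2m}$ centered at its vertices, with radius slightly more than half a side. Consecutive circles meet transversely, and the others bound disjoint discs. The circles surround a closed topological disc $R$ containing the center of $\Delta$. Change $u_1$ and $u_2$ inside $\Delta$ so that their zero sets there are regular and consist of the odd and the even circles respectively.

\emph{The map.} Let $\phi=\tau$ outside the $k$ discs. On each disc $\Delta$ we define a lift $\tilde\phi\colon\Delta\to\R^2$. Let $I_j$ be the range of the polar angle $\theta$ on $O_j$. Only consecutive ranges overlap. Parametrize $w$ by $\theta$ so that it is constant on each overlap and traverses $w_j$ on the rest of $I_j$. Choose a concentric closed annulus $A\subset\operatorname{int}\Delta$ that contains the discs bounded by the $O_j$ in its interior, and set $\tilde\phi=w(\theta)$ on $A$.

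The rest of $\Delta$ consists of an inner disc and an outer annulus. Extend $\tilde\phi$ over these in any way that agrees with $\tau$ on $\partial\Delta$. Each $O_j$ is mapped into the line containing $w_j$, so $\phi(\Sigma_i)\subset\Sigma_i$. Let $f=\phi\rho$.

\emph{The indices vanish.} All fixed points of $\phi$ lie in the inner discs and outer annuli, and none lie on $\Sigma_1\cup\Sigma_2$. By Lemma \ref{raw}, $a_c(f)=\ind(f,c)$ for each class over $G\cdot P$.

Let $g\in\Gamma$. The fixed points of $g\tilde\phi$ in one inner disc, or in one outer annulus, lie in a single class. Their index is a signed sum of winding numbers of $z-g\tilde\phi(z)$ along the boundary circles. On a boundary circle of $A$ this is the winding number of $gw$ around the origin, since the grid has distance $1/8$ from the origin. It is therefore zero. On $\partial\Delta$ it is also zero, since $z-g\tau(z)$ has no zeros in $\Delta$. Hence all $a_c(f)$ vanish.

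\emph{The fixed points cannot be removed.} Let $f_t$ be a $G$-homotopy with $f_0=f$. It preserves $P$ and each $\Sigma_i$, since these are unions of components of fixed sets. Lift $f_t|_R$ to $\tilde f_t\colon R\to\R^2$, starting at $\tilde\phi$. A point $z\in\partial R$ lies in some $\Sigma_i$. So $\tilde f_t(z)$ stays in one component of the preimage of $\Sigma_i$, and this component is a grid line. Thus $\tilde f_1|_{\partial R}$ is homotopic to $w$ in the grid.

Suppose $f_1$ has no fixed point in $R$. Then $z\mapsto\tilde f_1(z)-z$ maps the disc $R$ into $\R^2\setminus\{(0,0),(1,0)\}$. On $\partial R$, the maps $\tilde f_1(z)-\lambda z$ for $0\le\lambda\le1$ also miss these two points, because $|z|<1/8$. So $w$ is null-homotopic in their complement, a contradiction.

Therefore $f_1$ has a fixed point in each of the $k$ discs $R$. These points lie in distinct orbits, since the projection $M\to P$ is invariant.
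\end{proof}

\end{document}
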